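\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\s}{\sigma}
\newcommand{\hh}{\hat h}
\newcommand{\rs}[2]{\big(\tfrac{#1}{#2}\big)_n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{On power reciprocity for polynomials over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $k$, Duke showed that a prime $q\in k[t]$ of odd degree obeys one direction of quadratic reciprocity exactly when the Jacobian of $s^2=q(t)$ has finitely many $k$-rational points. The corresponding problem is solved here for primes of every degree, for $n$th power residues with any $n$, and over any number field. The obstruction is described by a finite group of genera, whose order is computed exactly when $k$ contains the $n$th roots of unity. In even degree quadratic reciprocity always fails, and it survives up to constants in just two cases, one of rank zero and one of rank one. When reciprocity fails, it fails for a positive proportion of the relevant primes of each large degree. For cubic $q$ and suitable degrees the proportion is given by the theta series of the Mordell--Weil lattice.
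\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ and an integer $n\geq 2$. A prime of $k[t]$ is a monic irreducible polynomial. For a prime $p$ put $|p|=\deg p$ and $p^*=(-1)^{|p|}p$, and let $\rs{f}{p}=1$ mean that $f$ is a nonzero $n$th power modulo $p$. Over a finite field containing a primitive $n$th root of unity, the classical reciprocity law makes $\rs{q}{p}=1$ and $\rs{p^*}{q}=1$ equivalent \cite[Chap.~3]{Ro}. Clark and Pollack \cite{CP} found a version for perfect fields with procyclic Galois group.

From now on $k$ is a number field. We ask which primes $q$ satisfy
\begin{equation}\label{strict}
\rs{q}{p}=1\;\Longrightarrow\;\rs{p^*}{q}=1\qquad\text{for every prime } p\neq q.
\end{equation}
The main theorem of \cite{Du} gives the answer in one case.

\begin{theorem*}[Duke]
For $n=2$ and $|q|$ odd, \eqref{strict} is equivalent to the finiteness of the Mordell--Weil group of the curve $s^2=q(t)$ over $k$.
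\end{theorem*}

Even degree is left open in \cite{Du}. In this paper I remove the restrictions on both the degree and the exponent. Since $k[t]$ has many units, it is natural to study at the same time a weaker law that does not single out a generator of the ideal $(p)$:
\begin{equation}\label{weak}
\rs{q}{p}=1\;\Longrightarrow\;\rs{cp}{q}=1\ \text{ for some } c\in k^\times,\qquad\text{for every prime } p\neq q.
\end{equation}

Let $D\in k[t]$ be monic and square-free of degree $d\geq1$, and set $L=k[t]/(D)$. Let $r(j)$ be the Mordell--Weil rank over $k$ of the Jacobian of $s^j=D(t)$, so that $r(1)=0$. Define
\begin{equation}\label{inv}
e=\gcd(n,d),\qquad a=[k^\times\cap L^{\times n}:k^{\times n}],\qquad
\Delta=\prod_{\ell^j\mid n}\ell^{\,(r(\ell^j)-r(\ell^{j-1}))/\varphi(\ell^j)}.
\end{equation}
The product is over all prime powers $\ell^j>1$ dividing $n$. If $D$ is prime and $k$ contains the $n$th roots of unity, then by Kummer theory $a$ is the degree of the largest abelian subextension of $L/k$ of exponent dividing $n$.

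\begin{theorem}\label{t1}
Let $k$ be a number field containing the $n$th roots of unity and let $D=q\in k[t]$ be a prime of any degree.

i) The law \eqref{strict} holds if and only if $\gcd(n,|q|)=1$ and the Mordell--Weil group of $s^{\ell^j}=q(t)$ is finite for each prime power $\ell^j$ dividing $n$.

ii) The law \eqref{weak} holds if and only if $a\Delta=\gcd(n,|q|)$.
\end{theorem}

For $n=2$ there is no condition on $k$, and $\Delta=2^r$ with $r=r(2)$. In odd degree we recover Duke's theorem. In even degree \eqref{strict} is always false, while \eqref{weak} holds in exactly two cases: $r=1$ and $L/k$ has no quadratic subextension, or $r=0$ and $L/k$ has exactly one. Note also that for $n=6$ only the ranks of $s^2=q(t)$ and $s^3=q(t)$ enter.

\subsubsection*{Examples}
Take $k=\Q$ and $n=2$.

i) The polynomial $q=t^4+4t+4$ has no real root and its resolvent cubic $z^3-16z-16$ is irreducible. So $q$ is prime and $L$ has no quadratic subfield. The substitution $t=y/x$, $s=2x-t^2$ identifies $s^2=q(t)$ with the rank one curve $y^2+y=x^3-x$. Thus \eqref{weak} holds, although the Mordell--Weil group is infinite.

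ii) For $q=t^4+1$ we have $r=0$ and $a=4$. Thus \eqref{weak} fails, although the Mordell--Weil group is finite.

\bigskip
Theorem \ref{t1} comes from a description of all the residues that occur, and this needs no roots of unity. Call a prime $p$ \emph{split} if $\rs{D}{p}=1$. The \emph{genus} of a split prime is its image in $L^\times/k^\times L^{\times n}$. Let $\G$ be the set of all these genera. For $D=q$ the law \eqref{weak} says that $\G=\{1\}$.

Let $C$ be the smooth projective curve given by $s^n=D(t)$. Its genus $g$ satisfies $2g=(n-1)(d-1)+1-e$. Let $J$ be its Jacobian and put $\J=J(k)$. Fix a primitive $n$th root of unity $\zeta\in\bar k$ and let $\s(t,s)=(t,\zeta s)$. Let $\mm$ be the sum of the points of $C(\bar k)$ at infinity, and let $\Pc$ be the group of all divisor classes of $C$ over $\bar k$, modulo the class of $\mm$. Then $1-\s$ maps $\Pc$ to $J(\bar k)$. If $\tau\in G=\mathrm{Gal}(\bar k/k)$ has $\tau\zeta=\zeta^b$ with $0<b<n$, put
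\begin{equation}\label{star}
\tau*y=(1+\s+\dots+\s^{b-1})\tau y,\qquad\text{and let}\qquad \A=\{y\in\Pc:\tau*y=y\text{ for all }\tau\in G\}.
\end{equation}
The elements of $\A$ are defined over $K=k(\zeta)$. If $e=1$ then $\A$ is a subgroup of $J(K)$, and if moreover $\zeta\in k$ then $\A=\J$.

\begin{theorem}\label{t2}
Let $k$ be any number field, $n\geq2$ any integer, and $D\in k[t]$ monic, square-free and non-constant, with $\omega(D)$ prime factors.

i) $\G$ is a finite group, isomorphic to $\J/(1-\s)\A$.

ii) If $\zeta\in k$ then
\[
\#\G=\frac{n^{\omega(D)-1}\,a\,\Delta}{\gcd(n,d)}.
\]

iii) Let $D=q$ be prime. Then \eqref{weak} holds if and only if $\J=(1-\s)\A$, and \eqref{strict} holds if and only if in addition $\gcd(n,d)=1$. If $n$ is a prime number, \eqref{weak} holds as soon as it holds for all $p$ with $|p|\leq g$.
\end{theorem}

\subsubsection*{Examples}
Without roots of unity, finiteness of $\J$ is neither necessary nor sufficient for \eqref{strict}, even when $e=1$. Take $k=\Q$ and $n=3$.

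i) For $q=t^2+2$ the group $\J$ is infinite cyclic, generated by the point $(t,s)=(5,3)$. The isomorphism of Theorem \ref{t2} sends this point to the genus of $t-5$, which is trivial because $5-\sqrt{-2}=(-1-\sqrt{-2})^3$. Hence \eqref{strict} holds.

ii) For $q=t^2+432$ the curve $C$ is the Fermat cubic and $\J$ has order 3. The prime $p=t-36$ is split, as $q(36)=12^3$. However,
\[
p^*(-12\sqrt{-3})=(-2\sqrt{-3})^3\cdot\tfrac12(1-\sqrt{-3})
\]
is not a cube in $\Q(\sqrt{-3})$. Hence \eqref{strict} fails.

\bigskip
Duke observed that for $n=2$ and odd degree, a single exception to \eqref{strict} forces infinitely many. The next result measures their frequency. Let $H(p)$ be the multiplicative Weil height, relative to $k$, of the coefficient vector of $p$. A proportion of a set of primes of given degree is the limit as $X\to\infty$ of the proportion among those with $H(p)\leq X$. The existence of the limit is part of each statement.

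\begin{theorem}\label{t3}
Let $k$ be any number field, $n\geq 2$, and $D=q$ a prime. Let $m\geq 2g+1$.

i) Each genus contains a positive proportion of the split primes of degree $m$.

ii) Among the split primes of degree $m$, the proportion with $\rs{p^*}{q}=1$ is $0$ if $\gcd(n,d)>1$. It lies strictly between $0$ and $1$ if $\gcd(n,d)=1$ and \eqref{strict} fails.

iii) Suppose also that $m\geq 2d$. Among the primes of degree $m$ with $\rs{p^*}{q}=1$, the proportion that are split is $0$. In particular, the converse of \eqref{strict} is false for every $q$.
\end{theorem}

By analogy with Dirichlet's theorem one might expect the genera to receive equal shares. Let $n=2$ and let $q$ be a cubic prime, so that $C$ is an elliptic curve, of rank $r$ say, and there are $2^r$ genera. Normalize the N\'eron--Tate height $\hh$ so that $2\hh(P)-[k:\Q]\,h(t(P))$ is bounded on $C(\bar k)$, where $h$ is the absolute logarithmic height. Put
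\[
\Theta(u)=\sum_{x\in\J}\exp(-u\,\hh(x)).
\]

\begin{theorem}\label{t4}
Let $n=2$ and let $q\in k[t]$ be a cubic prime. Order the split primes $p$ of degree $m$ by $\hh(P)$, where $P\in C(\bar k)$ is any point with $p(t(P))=0$. There is a positive integer $m_0$ such that, for every $m\geq3$ prime to $m_0$, the proportion of them with $\big(\tfrac{p^*}{q}\big)_2=1$ is
\[
\Theta(4)/\Theta(1).
\]
This is $1$ when $r=0$ and lies strictly between $2^{-r}$ and $1$ when $r>0$.
\end{theorem}

So in this ordering the shares are unequal, and the bias is always in favor of reciprocity.

\section{Overview and discussion of the proofs}

Theorems \ref{t1} and \ref{t2} are proved in \S\ref{s3}. The plan is Duke's, which goes back to Gauss: attach a genus to each class, determine the principal genus, and use Hilbert's irreducibility theorem to find primes in each class. Duke works with binary quadratic forms and the Witt ring of $k(t)$. These tools are tied to $n=2$, and we use divisors on $C$ instead.

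Our genus map is the ``$x-T$'' map of explicit descent, as in Cassels \cite{Ca}. For $n=2$ and odd degree, Dallaporta \cite{Da} identified it with the genus map on forms and obtained the principal genus theorem. For prime $n$ with $\zeta\in k$ its kernel was determined by Schaefer \cite{Sc} and by Poonen and Schaefer \cite{PS}; see also \cite{Cr}, and \cite{Ar} for composite $n$ prime to $d$. Proposition \ref{pg} adapts their method. The twisted Galois action \eqref{star} lets one argument cover all $n$, $d$ and $k$. The same proposition counts the ambiguous classes, and an index computation in the manner of Herbrand and Chevalley then gives the number of genera. The failure of \eqref{strict} when $e>1$ has a different source, namely that $C$ has more than one point at infinity. Besides characteristic zero, \S\ref{s3} uses only the theorems of Hilbert and Mordell--Weil. So Theorems \ref{t1} and \ref{t2} hold over every finitely generated extension of $\Q$.

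Theorems \ref{t3} and \ref{t4} are proved in \S\ref{s4}. The split primes of degree $m$ come from rational points of a family of projective spaces indexed by $\J$. Counting points on a symmetric power of a curve in this way is an idea of Arakelov, described by Batyrev and Tschinkel \cite[\S4.3]{BT}; for symmetric squares see also \cite{Siu}. I claim no novelty for the method, but give a short proof of the uniform estimate that is needed to separate the genera. Arakelov also related the contribution of a class to its N\'eron--Tate height. According to \cite{BT}, a calculation of Bost indicates that for $g\geq2$ this relation is valid only up to a bounded error. For $g=1$ translations allow us to make it exact. I have not evaluated the proportions of Theorem \ref{t3} in higher genus.

\section{Genus theory for $n$th powers over $k[t]$}\label{s3}

\subsection*{Preliminaries}
Divisors and functions on $C$ are taken over $\bar k$, and are called rational if they are defined over $k$. By Eisenstein's criterion $C$ is geometrically irreducible. Acting by $\s f=f\circ\s^{-1}$, the automorphism $\s$ generates the Galois group of $\bar k(C)/\bar k(t)$. Write $\Nm$ for the norm of this extension.

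Above each root $\theta$ of $D$ there is one point $W_\theta$. It is fixed by $\s$, and $s$ is a uniformizer there. So if $v_\theta$ is the order at $W_\theta$, every nonzero function $u$ satisfies
\begin{equation}\label{val}
(\s u/u)(W_\theta)=\zeta^{-v_\theta(u)}.
\end{equation}
Since $D/t^d$ is an $n$th power in $k((1/t))$ and $s^n-t^d=\prod_{\eta^e=1}(s^{n/e}-\eta t^{d/e})$, there are $e$ points at infinity. Each has ramification index $n/e$, and they are distinguished by the value $\eta$ of $s^{n/e}/t^{d/e}$. The one with $\eta=1$ is rational; call it $\infty$. It follows that every class in $\J$ contains a rational divisor.

For a divisor $E=\sum n_PP$ define
\[
N(E)=\prod_{P\text{ finite}}(t-t(P))^{n_P}\in\bar k(t)^\times.
\]
Checking one point at a time, we find
\begin{equation}\label{divN}
\dv N(E)=(1+\s+\dots+\s^{n-1})E-\tfrac ne(\deg E)\,\mm.
\end{equation}
Hence $1+\s+\dots+\s^{n-1}$ kills $\Pc$ and $J(\bar k)$, and $\Nm f$ is a constant multiple of $N(\dv f)$.

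Put $T=L^\times/k^\times$ and $\bar T=\bar L^\times/\bar k^\times$, where $\bar L=\bar k[t]/(D)=\prod_\theta\bar k$. By Hilbert's Theorem 90, $\bar T^G=T$. Call a divisor \emph{good} if its support contains no $W_\theta$, and a function good if its divisor is. Every (rational) divisor is equivalent to a good (rational) one. For good $E$ we may reduce $N(E)$ modulo $D$ and regard it as an element of $\bar T$. A good function $f$ gives the element $f(W)=(f(W_\theta))_\theta$ of $\bar T$. Both constructions commute with $G$. As $\s$ fixes each $W_\theta$, we have $(\Nm f)(\theta)=f(W_\theta)^n$. Therefore
\begin{equation}\label{basic}
N(\s E)=N(E)\qquad\text{and}\qquad N(\dv f)=f(W)^n\qquad\text{in }\bar T.
\end{equation}
Thus $E\mapsto N(E)$ induces a homomorphism $\chi$, the \emph{genus map}, from the group of classes of rational divisors to $T/T^n=L^\times/k^\times L^{\times n}$. It is trivial on divisors supported at infinity.

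\begin{lemma}\label{roots}
Let $p\nmid D$ be a prime of degree $m$. The effective rational divisors $E$ of degree $m$ with $N(E)=p$ correspond bijectively to the $n$th roots of $D$ in $k[t]/(p)$. For each such $E$ the genus of $p$ is $\chi(E-m\infty)$.
\end{lemma}
\begin{proof}
Such an $E$ has exactly one point $(\beta,s_\beta)$ above each root $\beta$ of $p$. It is stable under $G$ precisely when it is the orbit of one of these points and $s_\beta\in k(\beta)$. The last statement is immediate from the definition of $\chi$.
\end{proof}

\begin{lemma}\label{const}
Suppose that $e=1$. A split prime $p$ has trivial genus if and only if $p^*\in L^{\times n}$.
\end{lemma}
\begin{proof}
Suppose that $cp^*\in L^{\times n}$ with $c\in k^\times$. With $\beta$ running over the roots of $p$,
\[
N_{L/k}(p^*)=\prod_\theta\prod_\beta(\beta-\theta)=\prod_\beta D(\beta).
\]
This is the norm of an $n$th power in $k[t]/(p)$. Hence $c^d\in k^{\times n}$, so $c\in k^{\times n}$ and $p^*\in L^{\times n}$. The converse is clear.
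\end{proof}

\subsection*{Principal genus theorem}
If $\tau\zeta=\zeta^b$ then $\tau\s=\s^b\tau$ on points. Define $\tau*Y$ for a divisor $Y$ by the formula in \eqref{star}. Then
\begin{equation}\label{comm}
\tau(1-\s)Y=(1-\s^b)\tau Y=(1-\s)(\tau*Y).
\end{equation}
In particular $(1-\s)\A\subset\J$.

\begin{prop}\label{pg}
Let $x\in\J$ be represented by a good rational divisor $E$. There is a bijection
\[
\{y\in\A:(1-\s)y=x\}\;\longrightarrow\;\{w\in T:w^n=N(E)\}.
\]
Consequently the kernel of $\chi$ on $\J$ is $(1-\s)\A$, and the kernel of $1-\s$ on $\A$ has the same cardinality as the $n$-torsion subgroup $T[n]$.
\end{prop}
\begin{proof}
Let $\Pc_x=\{y\in\Pc:(1-\s)y=x\}$. This set is not empty, because $J(\bar k)$ is divisible and on it
\[
n=\sum_{i=0}^{n-1}(1-\s^i)\in(1-\s)\Z[\s].
\]
For $y\in\Pc_x$ choose a good divisor $Y$ representing $y$ and a function $f$ with
\begin{equation}\label{deff}
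\dv f=E-(1-\s)Y,
\end{equation}
and put $\rho_E(y)=f(W)\in\bar T$. Any other choice of $Y$ has the form $Y+\dv u+j\mm$ with $u$ good. It multiplies $f$ by a constant times $\s u/u$, so $\rho_E(y)$ is well defined by \eqref{val}. By \eqref{basic} we have $\rho_E(y)^n=N(E)$.

We claim that $\rho_E$ is a bijection from $\Pc_x$ to the set of $n$th roots of $N(E)$ in $\bar T$. Since $\rho_E(y+z)=\rho_E(y)\rho_0(z)$ for $z\in\Pc_0$, it is enough to show that the homomorphism $\rho_0:\Pc_0\to\bar T[n]$ is bijective.

Every element of $\bar T[n]$ is represented by a vector $(\zeta^{-j_\theta})_\theta$. Choose a function $u$ with $v_\theta(u)=j_\theta$ for all $\theta$. Then $Y=\dv u-\sum j_\theta W_\theta$ is good, and $-(1-\s)Y=\dv(\s u/u)$. By \eqref{val}, $\rho_0$ is surjective.

Now suppose that $\rho_0(y)=1$, and let $Y,f$ satisfy \eqref{deff} with $E=0$. Scale $f$ so that $f(W_\theta)=1$ for all $\theta$. The function $\Nm f$ is constant, and evaluation at $\theta$ shows that it is $1$. By Theorem 90, $f=\s u/u$ for some function $u$. By \eqref{val}, $n$ divides every $v_\theta(u)$. So $Y-\dv u$ is invariant under $\s$, and its multiplicity at each $W_\theta$ is divisible by $n$. Since $\s$ acts transitively on the points at infinity and freely on the finite points other than the $W_\theta$, this divisor has the form $(1+\s+\dots+\s^{n-1})Z+j\mm$. Hence $y=0$, and the claim is proved.

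Finally, apply $\tau\in G$ to \eqref{deff}. By \eqref{comm} we get $\dv\tau f=E-(1-\s)(\tau*Y)$. Thus $\tau*y\in\Pc_x$ and
\[
\rho_E(\tau*y)=\tau\rho_E(y).
\]
It follows that $y\in\A$ if and only if $\rho_E(y)\in\bar T^G=T$.
\end{proof}

\subsubsection*{Remark}
Suppose that $e=1$ and that $D$ is irreducible over $K$. Then the group $T$ formed over $K$ has no $n$-torsion, so $1-\s$ is injective on $J(K)$. By \eqref{comm}, any $y\in J(K)$ with $(1-\s)y\in\J$ lies in $\A$. In this case the criterion of Theorem \ref{t2} iii) reads simply $J(k)\subset(1-\s)J(K)$.

\subsection*{The number of genera}

\begin{prop}\label{num}
If $\zeta\in k$, the exponents in \eqref{inv} are non-negative integers and
\[
[\J:(1-\s)\A]=n^{\omega(D)-1}a\Delta/e.
\]
\end{prop}
\begin{proof}
Now $\s$ is defined over $k$ and $\A=\Pc^G$. The degree gives a map $\A\to\Z/e\Z$ with kernel $\J$. It is onto because $\infty$ is rational. So $[\A:\J]=e$.

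Let $\Psi_i$ be the $i$th cyclotomic polynomial and write
\[
\J\otimes\Q=\bigoplus_{i\mid n}\big(\Q[\s]/\Psi_i(\s)\big)^{m_i}.
\]
For $j\mid n$ the quotient of $C$ by $\langle\s^j\rangle$ is the curve $s^j=D(t)$. Taking invariants under $\s^j$ gives $r(j)=\sum_{i\mid j}\varphi(i)m_i$. Hence $m_1=0$, and the exponents in \eqref{inv} are the numbers $m_{\ell^j}$. For $i>1$ the value $\Psi_i(1)$ is $\ell$ if $i$ is a power of a prime $\ell$, and is $1$ otherwise. So $1-\s$ has determinant $\Delta$ on $\J\otimes\Q$.

For homomorphisms with finite kernel and cokernel, the ratio $\#\mathrm{coker}/\#\ker$ is multiplicative under composition. For an endomorphism of a finitely generated abelian group it is the absolute value of the determinant. Apply this to the inclusion $\J\to\A$ followed by $1-\s:\A\to\J$. With Proposition \ref{pg} we obtain
\[
\Delta=e\,\frac{[\J:(1-\s)\A]}{\#T[n]}.
\]
Raising to the $n$th power gives an exact sequence
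\[
1\to\mu_n(L)/\mu_n(k)\to T[n]\to(k^\times\cap L^{\times n})/k^{\times n}\to1,
\]
where $\mu_n$ denotes the $n$th roots of unity. Thus $\#T[n]=n^{\omega(D)-1}a$, and the formula follows.
\end{proof}

\subsection*{Primes in a class}
We use thin sets in the sense of Serre \cite[Chap.~3]{Se2}. A finite union of thin sets is thin, and by Hilbert's theorem $\PP^j(k)$ is not thin for $j\geq1$. A polynomial in $t$ that is irreducible over the function field of $\PP^j$ specializes to an irreducible polynomial of the same degree outside a thin set. If $k'/k$ is finite, a thin subset of $\PP^j(k')$ meets $\PP^j(k)$ in a thin set \cite[Prop.~3.2.1]{Se2}.

Fix $m\geq2g+1$ and put $\nu=m-g+1$. For $x\in\J$ let $\PP_x$ be the projective space of effective divisors in the class $x+m\infty$. By Riemann--Roch it has dimension $\nu-1\geq 1$, and for any points $P,P'$ the conditions $E\geq P$ and $E\geq P+P'$ define linear subspaces of codimension one and two. In particular, distinct points $P$ give distinct hyperplanes $\Pi_P=\{E\geq P\}$.

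For a rational divisor $E_0$ let $V(E_0)$ be the $k$-vector space consisting of $0$ and the $f\in k(C)^\times$ with $\dv f+E_0\geq0$. If $E_0\in\PP_x(k)$, then $f\mapsto E_f=\dv f+E_0$ identifies the projective space of $V(E_0)$ with $\PP_x$. Put
\begin{equation}\label{Phi}
\Phi(f,t)=N(E_0)\Nm f.
\end{equation}
For nonzero $f\in V(E_0)\otimes\bar k$ this is a nonzero constant times $N(E_f)$. So $\Phi$ is a polynomial of degree at most $m$ in $t$, whose coefficients are forms of degree $n$ in $f$, defined over $k$ and without a common nontrivial zero. It replaces the binary quadratic form of \cite{Du}.

\begin{prop}\label{hil}
For all $E\in\PP_x(k)$ outside a thin set, $p=N(E)$ is a split prime of degree $m$ that remains irreducible over $K$ and, if $e>1$, satisfies $p^*\notin L^{\times n}$.
\end{prop}
\begin{proof}
The pairs $(E,P)$ with $E\geq P$ form a projective bundle over $C$, which is geometrically irreducible. The zero set of $\Phi$ in $\PP_x\times\mathbb A^1$ is the image of the open part where $P$ is finite under $(E,P)\mapsto(E,t(P))$. So over $\bar k$ the polynomial $\Phi$ is a constant times a power of an irreducible polynomial.

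The pairs $(P,P')$ with $t(P)=t(P')$, including those with $P=P'$, form a curve, and each condition $E\geq P+P'$ has codimension two. Thus for $E$ outside a proper closed subset, $N(E)$ is square-free of degree $m$ and prime to $D$. Therefore $\Phi$ is absolutely irreducible. The first assertion follows by specializing over $K$, restricting to $k$ and using Lemma \ref{roots}.

Let $e>1$ and fix a root $\theta$ of $D$. The form $\Phi(f,\theta)$ vanishes only on $\Pi_{W_\theta}$. The coefficient $\Phi_m(f)$ of $t^m$ is a form of degree $n$ that vanishes on each of the $e$ distinct hyperplanes $\Pi_P$ with $P$ at infinity. Its order along $\Pi_\infty$ therefore lies strictly between $0$ and $n$. So the rational function
\[
R=(-1)^m\,\Phi(f,\theta)/\Phi_m(f)
\]
on $\PP_x$ is not an $n$th power, and the covering $z^n=R$ has no rational section. The points of $\PP_x(k(\theta))$ where the value of $R$ is an $n$th power thus form a thin set, and so do those of them that lie in $\PP_x(k)$. When $p=N(E)$ has degree $m$, the value of $R$ at $E$ is $p^*(\theta)$. This proves the second assertion.
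\end{proof}

\subsection*{Proof of Theorem \ref{t2}}
By Lemma \ref{roots} we have $\G\subset\chi(\J)$. By Proposition \ref{hil} each $\chi(x)$ is the genus of a split prime. So $\G=\chi(\J)$, a finitely generated group killed by $n$. Now i) follows from Proposition \ref{pg} and ii) from Proposition \ref{num}.

Let $D=q$. The criterion for \eqref{weak} is a restatement of i). If $e=1$ the two laws are equivalent by Lemma \ref{const}. If $e>1$ then \eqref{strict} fails by Proposition \ref{hil}.

Finally let $n$ be a prime number, and assume \eqref{weak} for $|p|\leq g$. By Riemann--Roch each class $x+g\infty$ with $x\in\J$ contains an effective rational divisor. So it is enough to show that $\chi(Z)=1$ for each closed point $Z$ of $C$ of degree at most $g$. This is clear if $Z$ is at infinity. It holds for $Z=\sum W_\theta$, since $\dv s=Z-\frac de\mm$. Otherwise $N(Z)=p^j$, where $p\neq q$ is a prime with $|p|\leq g$ and $j$ is the degree of an irreducible factor of $s^n-q$ over $k[t]/(p)$. If $j=n$ then $\chi(Z)=1$. If $j<n$ then $s^n-q$ is reducible over $k[t]/(p)$, and so has a root there because $n$ is prime. Then $p$ is split, its genus is trivial by assumption, and again $\chi(Z)=1$.
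\qed

\subsection*{Proof of Theorem \ref{t1}}
Part ii) is the case $\omega(D)=1$ of Theorem \ref{t2} ii). By Theorem \ref{t2} iii), the law \eqref{strict} holds if and only if $e=1$ and $a\Delta=1$. If $e=1$ then $a=1$, since $c\in k^\times\cap L^{\times n}$ implies $c^d\in k^{\times n}$. The exponents in \eqref{inv} are non-negative and $r(1)=0$, so $\Delta=1$ if and only if $r(\ell^j)=0$ for all prime powers $\ell^j\mid n$.
\qed

\section{Primes of bounded height in $k[t]$}\label{s4}

\subsection*{Preliminaries}
For a place $v$ of $k$ let $|c|_v$ be the factor by which $c$ scales Haar measure on $k_v$, and extend $|\cdot|_v$ to $\bar k_v$. The height of a nonzero vector over $k$ is $H(u)=\prod_v\max_i|u_i|_v$. We need two known counting results. First, a thin subset of $\PP^{\nu-1}(k)$ has $o(X^\nu)$ points with $H\leq X$ \cite[\S13.1]{Se1}. The second is Schanuel's theorem for an arbitrary adelic metric, due to Peyre \cite[Cor.~6.2.18]{Pe}; see also \cite{Ol} for heights defined by morphisms.

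\begin{prop}\label{pey}
Let $V$ be a $k$-vector space with basis $f_1,\dots,f_\nu$, where $\nu\geq2$. For each $v$ let $M_v$ be a positive continuous function on the nonzero vectors of $V\otimes k_v$ with $M_v(cf)=|c|_vM_v(f)$. Assume that $M_v(\sum u_if_i)=\max|u_i|_v$ for almost all $v$. Put
\[
I_v=\int_{k_v^{\nu-1}}M_v(f_1+u_2f_2+\dots+u_\nu f_\nu)^{-\nu}\,du_2\cdots du_\nu,
\]
and let $I_v^0$ be the same integral for $\max|u_i|_v$. Then the number of lines $kf\subset V$ with $\prod_vM_v(f)\leq X$ is asymptotic to
\[
c(k,\nu)\,X^\nu\prod_v(I_v/I_v^0),
\]
where $c(k,\nu)>0$ is Schanuel's constant.
\end{prop}

The integral $I_v$ is the local Tamagawa volume of the projective space. If $M_v$ is kept fixed and the basis is changed by a matrix $U$, then $I_v$ is divided by $|\det U|_v$.

We keep $m\geq2g+1$ and $\nu=m-g+1$. Implied constants may depend on $k,n,D$ and $m$, but not on $x\in\J$. For an effective rational divisor $E$ of degree $m$ write $H(E)=H(N(E))$. By Gauss's lemma and Gelfond's inequality \cite[Chap.~3]{La}, the height of polynomials of bounded degree is multiplicative up to bounded factors, and
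\begin{equation}\label{gel}
\log H(E)=[k:\Q]\sum_{P\in E}h(t(P))+O(1).
\end{equation}
Here and below the points of $E$ are counted with multiplicity.

\subsection*{Summing over the classes}

\begin{lemma}\label{unif}
Let $H_x$ be the least value of $H$ on $\PP_x(k)$. Then for all $X\geq1$
\[
\#\{E\in\PP_x(k):H(E)\leq X\}\ll(X/H_x)^{\nu/n},
\]
and $\sum_{x\in\J}H_x^{-\nu/n}$ converges.
\end{lemma}
\begin{proof}
Fix a basis of $V=V(\frac{mn}{e}\mm)$, which gives a height $H$ on $V$. The map $\Nm$ from $V$ to the polynomials of degree at most $mn$ is given by forms of degree $n$ without a common nontrivial zero over $\bar k$. Hence $H(\Nm F)\asymp H(F)^n$ for nonzero $F\in V$.

Choose $E_0\in\PP_x(k)$ with $H(E_0)=H_x$ and put $u=N(E_0)$. By \eqref{divN} we have $uV(E_0)\subset V$. Since $\Nm(uf)=u^{n-1}\Phi(f,t)$, every nonzero $f\in V(E_0)$ satisfies
\[
H(uf)^n\asymp H_x^{n-1}H(E_f).
\]
So $H(uf)\gg H_x$ always, while $H(E_f)\leq X$ implies $H(uf)\ll H_x(X/H_x)^{1/n}$.

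Let $\delta=[k:\Q]$. The vectors of $uV(E_0)$ whose coordinates in $V$ are algebraic integers form a lattice $\Lambda$ in a real space of dimension $\nu\delta$. Let $\|F\|$ be the largest modulus of a conjugate of a coordinate of $F$. Every nonzero $F\in\Lambda$ has $\|F\|^\delta\geq H(F)\gg H_x$. By the finiteness of the class number and the unit theorem, each line in $uV(E_0)$ contains a nonzero $F\in\Lambda$ with $\|F\|^\delta\ll H(F)$. Thus the divisors to be counted give distinct points in a ball of radius $\ll H_x^{1/\delta}(X/H_x)^{1/(n\delta)}$, at mutual distances $\gg H_x^{1/\delta}$. There are none unless $X\geq H_x$, and then comparing volumes gives the bound.

Let $\hh_J$ be the N\'eron--Tate height of a symmetric ample divisor on $J$. Since $t$ is a finite map, $\hh_J(P-\infty)\ll h(t(P))+1$ on $C(\bar k)$. By Cauchy's inequality and \eqref{gel},
\[
\hh_J(x)\leq m\sum_{P\in E_0}\hh_J(P-\infty)\ll\log H_x+1.
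\]
So $H_x\gg\exp(\epsilon\hh_J(x))$ for some $\epsilon>0$. The series converges because $\J$ is finitely generated and $\hh_J$ is positive definite on $\J\otimes\mathbb R$.
\end{proof}

Let $M_v(f)^n$ be the largest $v$-adic absolute value of a coefficient of the polynomial $\Phi(f,t)$ in \eqref{Phi}. By the Nullstellensatz these functions satisfy the hypotheses of Proposition \ref{pey}. Hence for each $x$ there is a $c_x>0$ with
\begin{equation}\label{fib}
\#\{E\in\PP_x(k):H(E)\leq X\}\sim c_xX^{\nu/n}.
\end{equation}
By Lemma \ref{unif} the series $\sum c_x$ converges.

\begin{prop}\label{count}
Let $\gamma\in\G$ and $w=\#\mu_n(k)$. The number of split primes of degree $m$ and genus $\gamma$ with $H(p)\leq X$ is asymptotic to
\[
\frac1w\Big(\sum_{\chi(x)=\gamma}c_x\Big)X^{\nu/n}.
\]
If $e>1$, only $o(X^{\nu/n})$ of them have $p^*\in L^{\times n}$.
\end{prop}
\begin{proof}
Call $E\in\PP_x(k)$ exceptional if it lies in the thin set of Proposition \ref{hil}. For fixed $x$ there are $o(X^{\nu/n})$ exceptional $E$ with $H(E)\leq X$. By Lemma \ref{unif} and dominated convergence, we may sum both this estimate and \eqref{fib} over the $x$ with $\chi(x)=\gamma$.

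By Lemma \ref{roots}, each split prime $p$ of degree $m$ and genus $\gamma$ equals $N(E)$ for at least $w$ divisors $E$ in these classes. Conversely, a non-exceptional $E$ in these classes gives such a prime, and it is irreducible over $K$. Then $k[t]/(p)$ is linearly disjoint from $K$ and has only $w$ roots of unity of order dividing $n$, so $p$ arises from exactly $w$ divisors. Thus $w$ times the number of primes lies between the number of non-exceptional divisors and the number of all divisors. This gives the asymptotic formula. If $e>1$, a prime with $p^*\in L^{\times n}$ arises only from exceptional divisors.
\end{proof}

\subsection*{Proof of Theorem \ref{t3}}
Since $\G$ is finite, i) and the case $e>1$ of ii) follow from Proposition \ref{count}. If $e=1$, then by Lemma \ref{const} the split primes with $\rs{p^*}{q}=1$ are those of trivial genus. When \eqref{strict} fails there is another genus, and i) applies to both.

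For iii), consider $p=(-1)^m+qf$ with $f$ monic of degree $m-d\geq 1$. Then $p^*\equiv1\pmod q$ and $H(p)\asymp H(f)$. As a polynomial in $t$ and the coefficients of $f$, this $p$ is irreducible, since it is linear in the constant term of $f$ with coprime coefficients. By Schanuel's theorem and the bound for thin sets, we obtain $\gg X^{m-d+1}$ primes with $H(p)\leq X$ and $\rs{p^*}{q}=1$. There are only $O(X^{\nu/n})$ split primes of degree $m$ with $H(p)\leq X$, and
\[
\nu/n\leq\tfrac12(m+1)<m-d+1
\]
when $m\geq2d$.
\qed

\subsection*{Elliptic curves}
Now let $n=2$ and let $D=q$ be a cubic prime. We identify $C$ with $J$, taking $\infty$ as origin. Here $\nu=m$. For an effective divisor put $\hh(E)=\sum_{P\in E}\hh(P)$.

Let $S$ be a finite set of places, including the archimedean ones, outside which the equation $s^2=q(t)$ is integral with smooth reduction. For finite $v$ the group $C(k_v)$ has a pro-$\ell$ subgroup of finite index, where $\ell$ is the residue characteristic. For archimedean $v$ it has a divisible subgroup of index at most two. So we can choose $m_0$ such that
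\begin{equation}\label{m0}
mC(k_v)=C(k_v)\qquad\text{for all $v\in S$ and all $m$ prime to $m_0$.}
\end{equation}

Let $\lambda_v$ be the N\'eron function on $C(\bar k_v)\setminus\{\infty\}$ attached to the divisor $(\infty)$ and to $|\cdot|_v$. We use the following standard properties (\cite[Chap.~11]{La}, \cite[Chap.~VI]{Si}).

\smallskip
(a) $\lambda_v$ is continuous. If a function $F$ on $C^j$ has divisor $\sum n_i\psi_i^*(\infty)$, where the $\psi_i:C^j\to C$ are non-constant morphisms, then $\log|F|_v+\sum n_i\lambda_v\circ\psi_i$ is constant.

(b) For $v\notin S$ we have $\lambda_v(z)=0$ unless $z$ reduces to $\infty$.

(c) $\sum_v\lambda_v(z)=\hh(z)$ for $z\in C(\bar k)\setminus\{\infty\}$, where each term is averaged over the $k$-embeddings into $\bar k_v$ of a field of definition of $z$.

\begin{prop}\label{ell}
Let $m\geq3$ be prime to $m_0$. There is a constant $c>0$ such that for every $x\in\J$
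\[
\#\{E\in\PP_x(k):\exp(2\hh(E))\leq X\}\sim c\,\exp(-\hh(x))\,X^{m/2}.
\]
\end{prop}
\begin{proof}
We first work at one place $v$. Let $E_0$ be an effective divisor of degree $m$ over $k_v$ whose points have sum $x\in C(k_v)$, and let $f_1,\dots,f_m$ be a basis of its Riemann--Roch space over $k_v$. Write $\lambda_v(E,z)=\sum_{P\in E}\lambda_v(z-P)$. Define $M_v(f)$ and $B_v$ by
\begin{align}
\log M_v(f)&=\log|f(z)|_v+\lambda_v(E_f,z)-\lambda_v(E_0,z),\label{M}\\
\log B_v&=\log|\det f_i(z_j)|_v+\sum_{i<j}\lambda_v(z_i-z_j)+\lambda_v\Big(\sum_jz_j-x\Big)-\sum_j\lambda_v(E_0,z_j).\label{B}
\end{align}
By (a) the right sides do not depend on the general points $z,z_1,\dots,z_m$. For \eqref{B} we use the fact, due to Frobenius and Stickelberger, that the divisor of $\det f_i(z_j)$ on $C^m$ is
\[
\sum_{i<j}\{z_i=z_j\}+\Big\{\sum_jz_j=x\Big\}-\sum_j\{z_j\in E_0\}.
\]
Indeed, as a section of $\mathcal O(E_0)$ in any one variable the determinant has $m$ zeros, and the first two terms account for all of them. Clearly $M_v(cf)=|c|_vM_v(f)$, and $M_v$ is continuous because the points of $E_f$ vary continuously with $f$.

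Put $\kappa_v=I_vB_v$, with $I_v$ as in Proposition \ref{pey}. A change of basis by $U$ multiplies $B_v$ by $|\det U|_v$, so $\kappa_v$ does not depend on the basis. Replacing $E_0$ by $E_0+\dv u$ and $f_i$ by $f_i/u$ divides $M_v$ by $M_v(u)$ and $B_v$ by $M_v(u)^m$, and so leaves $\kappa_v$ unchanged. Thus $\kappa_v=\kappa_v(x)$ depends only on $x$.

We show that it does not depend on $x$ either. Translating $E_0$ and the $f_i$ by $Q\in C(k_v)$ preserves $M_v$ and $B_v$, so $\kappa_v(x+mQ)=\kappa_v(x)$. By \eqref{m0} this settles the case $v\in S$. For $v\notin S$, take the closure of $E_0$ in the smooth model of $C$ and let the $f_i$ be a basis of the sections of the associated line bundle. As $H^1$ vanishes on the special fibre, they reduce to a basis there. Evaluate \eqref{M} and \eqref{B} at points with sufficiently general reductions. By (b) we get $M_v(\sum u_if_i)=\max|u_i|_v$ and $B_v=1$. Hence $\kappa_v(x)=I_v^0$ for $v\notin S$.

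Now let $x\in\J$, take $E_0=(x)+(m-1)(\infty)$, and choose the basis $f_i$ over $k$. For almost all $v$ it is a basis of the kind just used, so Proposition \ref{pey} applies. Sum \eqref{M} and \eqref{B} over $v$ at algebraic points, using (c) and the product formula. Since $\hh$ is a quadratic form and $E_f,E_0$ have the same degree and the same sum,
\begin{align*}
\sum_v\log M_v(f)&=\sum_{P\in E_f}\hh(z-P)-\sum_{P\in E_0}\hh(z-P)=\hh(E_f)-\hh(x),\\
\sum_v\log B_v&=\sum_{i<j}\hh(z_i-z_j)+\hh\Big(\sum_jz_j-x\Big)-\sum_j\big(\hh(z_j-x)+(m-1)\hh(z_j)\big)\\
&=(1-m)\hh(x).
\end{align*}
Therefore the number to be estimated is asymptotic to
\[
c(k,m)\,\Big(X^{1/2}\exp(-\hh(x))\Big)^m\exp\big((m-1)\hh(x)\big)\prod_{v\in S}(\kappa_v/I_v^0),
\]
which has the required form.
\end{proof}

\subsection*{Proof of Theorem \ref{t4}}
The function $\exp(2\hh(E))$ depends only on $N(E)$, and by \eqref{gel} it is $\asymp H(E)$. If $N(E)$ is a prime of degree $m$ then $\hh(E)=m\hh(P)$ for any $P\in E$. So the proof of Proposition \ref{count} applies to this height, with Proposition \ref{ell} in place of \eqref{fib}. The proportion of split primes in the genus $\gamma$ is then
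\[
\Theta(1)^{-1}\sum_{\chi(x)=\gamma}\exp(-\hh(x)).
\]
By Lemma \ref{const} we want $\gamma=1$. Here $\s=-1$ and $\A=\J$, so by Proposition \ref{pg} the sum runs over $2\J$. Since $q$ is irreducible, $\J$ has no point of order two, and the sum equals $\Theta(4)$.

It is clear that $\Theta(4)=\Theta(1)$ if $r=0$ and that $\Theta(4)<\Theta(1)$ if $r>0$. By Poisson summation, $u^{r/2}\Theta(u)$ is a positive constant times $\sum_y\exp(-\pi^2\|y\|^2/u)$, where $y$ runs over the dual of the Mordell--Weil lattice. For $r>0$ this is strictly increasing in $u$. Hence $2^r\Theta(4)>\Theta(1)$.
\qed

\end{document}
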